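# A short proof of the parametric rate for Gaussian-smoothed entropy estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Greenewald, Niles-Weed and Polyanskiy proved that the plug-in estimator of the differential entropy of a Gaussian-smoothed subgaussian law on $\mathbb R^d$ has risk $e^{O(d)}n^{-1/2}$. We prove this in three short steps, using only Jensen's inequality, the Cauchy–Schwarz inequality and Gaussian integrals. The proof covers every dimension, sample size and noise level. It treats the subgaussian and bounded cases together and improves the constant in both.

## 1. The theorem

Let $\varphi$ be the density of $\mathcal N(0,\sigma^2I_d)$. Let $S,S_1,\dots,S_n$ be independent with law $P$. The smoothed law and the smoothed empirical measure have densities
$$
q(y)=\mathbb E\,\varphi(y-S),\qquad r(y)=\frac1n\sum_{i=1}^n\varphi(y-S_i).
$$
Write $h(p)=-\int p\log p$ and $D(p\|q)=\int p\log(p/q)$. The *plug-in estimator* of $h(q)$ is $h(r)$. The law $P$ is *$K$-subgaussian* if
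$$
\mathbb E\,e^{\langle\alpha,S-\mathbb ES\rangle}\le e^{K^2|\alpha|^2/2}\qquad\text{for all }\alpha\in\mathbb R^d .
$$
Throughout, $\kappa=K/\sigma$. The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 3]). *For all $d,n\ge1$, all $\sigma,K>0$ and every $K$-subgaussian $P$, we have $\mathbb E|h(q)-h(r)|\le C/\sqrt n$, where*
$$
C=8\sqrt{2d^2\kappa^4+d(d+2)(\kappa+2^{-1/2})^4}\;\Big(e^{3/8}(\kappa+2^{-1/2})\Big)^{d/2}.
$$

We prove a stronger statement.

**Theorem B.** *Let $d,n\ge1$ and $\sigma,K>0$. Suppose that $P$ is $K$-subgaussian, or that $P$ is supported in a ball of radius $K\sqrt d$. Then*
$$
\mathbb E|h(q)-h(r)|\le\frac{2B}{\sqrt n},\qquad B=(1+2\kappa^2)^{d/4}.
$$

The second case, with $K=1$, includes all laws on $[-1,1]^d$. These are the subject of [1, Theorem 2].

### Earlier work

Goldfeld, Greenewald and Polyanskiy [2] first obtained the rate $(\log n)^{d/4}n^{-1/2}$. As reported in [1], Weed [3] removed the logarithm for bounded support, using the Wasserstein continuity of entropy. Later work, such as [4, 5], quotes the risk bounds of [1]. The proof in [1] is the simplest earlier proof of Theorem A that I know.

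That proof bounds the error by two weighted $L^1$ distances between $r$ and $q$. The weights are $|\log(q/\varphi(0))|$ and the random function $|\log(r/\varphi(0))|$. It then proves pointwise moment bounds for both weights and separates them from $|r-q|$. It finishes with cited estimates for the fourth moment and the square-exponential moment of a subgaussian vector. The bounded case has a separate proof, through the variational formula for the $\chi^2$-divergence.

### What is new

We split the error exactly into a relative entropy and a centred i.i.d. average. Both are bounded by the **same unweighted integral**, the one that already controls $\mathbb E\|r-q\|_1$. This removes the logarithmic weights, their moment bounds, the fourth moments and the separate argument for bounded support. Only one integral has to be evaluated.

The individual devices have precedents:

- The splitting is the classical "golden formula" for mutual information. Paninski [6] uses its analogue for the discrete plug-in estimator.
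- Step 1 is, up to a factor of 2, a case of Hayashi's channel resolvability bound [7]. The last inequality in Step 2 appears in [8].
- Step 3 evaluates more sharply an integral that also occurs in [1]. It uses the standard Gaussian linearization, as in [9].

All of these are proved below. The contribution is to combine them into inequality (2), which gives the whole theorem.

Section 2 is the complete proof. Section 3 compares constants. Section 4, which the proof does not use, treats companion results of [1].

## 2. Proof of Theorem B

Translating $P$, or rescaling $P$ and $\sigma$ together, does not change $h(q)-h(r)$. So take $\sigma=1$ and $K=\kappa$, and put the mean of $P$, or the centre of the ball, at the origin. By Jensen's inequality, $|\log q|$ and $|\log r|$ grow at most quadratically, so all entropies below are finite.

Define
$$
a(y)=\big(\mathbb E\,\varphi(y-S)^2\big)^{1/2},\qquad A=\int a,\qquad g(s)=D\big(\varphi(\cdot-s)\,\|\,q\big)\ge0 .
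$$
Since $g(s)=-h(\varphi)-\int\varphi(y-s)\log q(y)\,dy$, we have
$$
\mathbb Eg(S)=h(q)-h(\varphi),\qquad \frac1n\sum_i g(S_i)=h(r)+D(r\|q)-h(\varphi).
$$
Subtracting gives
$$
h(q)-h(r)=D(r\|q)-\frac1n\sum_{i=1}^n\big(g(S_i)-\mathbb Eg(S)\big).\tag{1}
$$
We bound both terms using $1+t^2\le e^t$ for $t\ge0$. This holds because $\log(1+t^2)$ has derivative at most 1.

**Step 1: the relative entropy.** At each point $y$, the value of $r$ is an average of $n$ i.i.d. terms, so $\mathbb Er=q$ and $\mathbb Er^2\le q^2+a^2/n$. Jensen's inequality with the mean-one weight $r/q$ gives
$$
\mathbb E\Big[r\log\frac rq\Big]\le q\log\frac{\mathbb Er^2}{q^2}\le q\log\Big(1+\frac{a^2}{nq^2}\Big)\le\frac a{\sqrt n}.
$$
Integrating in $y$ gives $\mathbb ED(r\|q)\le A/\sqrt n$. Fubini's theorem applies because $r\log(r/q)\ge-q$.

**Step 2: the average.** Write $X=\varphi(y-S)$. Apply Jensen's inequality for the probability measure $X\,dy$, and then Cauchy–Schwarz with $\mathbb E[X/q]=1$:
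$$
1+\tfrac14\mathbb Eg(S)^2\le\mathbb Ee^{g(S)/2}\le\int\mathbb E\Big[X\sqrt{X/q}\,\Big]dy\le\int a=A .
$$
So the centred average in (1) has variance at most $4(A-1)/n$. Together with Step 1, this gives
$$
\mathbb E|h(q)-h(r)|\le\frac{A+2\sqrt{A-1}}{\sqrt n}\le\frac{2A}{\sqrt n}.\tag{2}
$$

**Step 3: $A\le B$.** Put $v=1+2\kappa^2$ and $\lambda=1/(2v-1)$. Let $G\sim\mathcal N(0,I_d)$ be independent of $S$. In the subgaussian case,
$$
\mathbb Ee^{\lambda|S|^2}=\mathbb Ee^{\sqrt{2\lambda}\langle G,S\rangle}\le\mathbb Ee^{\lambda\kappa^2|G|^2}=(1-2\lambda\kappa^2)^{-d/2}=(v\lambda)^{-d/2}.\tag{3}
$$
The same bound holds in the bounded case, since $e^{\lambda|S|^2}\le e^{\lambda\kappa^2d}\le\mathbb Ee^{\lambda\kappa^2|G|^2}$.

Let $f$ be the density of $\mathcal N(0,vI_d)$. Apply Cauchy–Schwarz, complete the square, and use (3):
$$
A^2\le\int\frac{a^2}f=\mathbb E\int\frac{\varphi(y-S)^2}{f(y)}\,dy=(v^2\lambda)^{d/2}\,\mathbb Ee^{\lambda|S|^2}\le v^{d/2}=B^2.\tag{4}
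$$
Now (2) proves the theorem. $\square$

## 3. The constants

**Theorem B implies Theorem A.** Since $\sqrt2<e^{3/8}$,
$$
\sqrt{1+2\kappa^2}\le\sqrt2\,(\kappa+2^{-1/2})<e^{3/8}(\kappa+2^{-1/2}).\tag{5}
$$
Thus $B$ is smaller than the exponential factor in $C$. The remaining factor in $C$ exceeds $4d$. Hence $2B<C/(2d)$ for all values of the parameters.

**Bounded support.** For laws on $[-1,1]^d$, the constant in [1, Theorem 2] is
$$
\sigma^{-2}\sqrt{\sigma^2d(d+2)(2+\sigma^2)+8d^2}\;e^{2d/\sigma^2}\ \ge\ \sqrt3\,e^{2d/\sigma^2}.
$$
The first bound in (2) is always smaller. Indeed, with $u=\sqrt{A-1}$ and $K=1$,
$$
A+2\sqrt{A-1}=(1+u)^2\le\tfrac32(1+2u^2)\le\tfrac32A^2\le\tfrac32(1+2/\sigma^2)^{d/2}\le\tfrac32e^{d/\sigma^2}.
$$

**The constant is close to optimal.** For a law $Q$, put $I(Q)=h(Q*\varphi)-h(\varphi)$. If $Q$ is the empirical measure of points $x_1,\dots,x_m$, then $Q*\varphi\ge\varphi(\cdot-x_j)/m$ for each $j$. Therefore
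$$
I(Q)=\frac1m\sum_jD\big(\varphi(\cdot-x_j)\,\|\,Q*\varphi\big)\le\log m.\tag{6}
$$
For $P=\mathcal N(0,K^2I_d)$ we have $I(P)=\log N$, where $N=(1+\kappa^2)^{d/2}$. Suppose $N\ge e$ and take $n=\lfloor N/e\rfloor\ge N/(2e)$. By (6), the plug-in error is at least 1 for every sample. So any constant valid in Theorem A is at least $(2e)^{-1/2}(1+\kappa^2)^{d/4}$. In particular, the base of the exponential must depend on $\kappa$, and $1+2\kappa^2$ cannot be replaced by anything below $1+\kappa^2$.

## 4. Companion results

This section covers the total variation and $W_1$ bounds of [1], the bias of the estimator, and the minimax lower bounds. The $\chi^2$ and $W_2$ results of [1] are not treated.

### 4.1 Total variation and $W_1$

**Proposition C.** *Under the hypotheses of Theorem B,*
$$
\mathbb E\|r-q\|_{\rm TV}\le\frac B{2\sqrt n},\qquad \mathbb EW_1(r,q)\le\sqrt{d(\sigma^2+2K^2)}\,\frac B{\sqrt n}.
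$$

By (5), these bounds imply [1, Propositions 1 and 2]. The argument is that of [1], with (4) in place of the estimate used there.

*Proof.* Normalize as in Section 2. Integrating $\mathbb E|r-q|\le a/\sqrt n$ gives the first bound. Kantorovich duality, applied to 1-Lipschitz functions vanishing at 0, gives $W_1(r,q)\le\int|y|\,|r-q|$. By Cauchy–Schwarz and (4),
$$
\int|y|\,a\le\Big(\int|y|^2f\Big)^{1/2}B=\sqrt{dv}\,B.
$$
Restoring the scale $\sigma$ gives the second bound. $\square$

### 4.2 The bias

By (1), the bias $h(q)-\mathbb Eh(r)$ equals $\mathbb ED(r\|q)$. Block, Jia, Polyanskiy and Rakhlin [10, Theorem 3] showed that this is $O((\log n)^d/n)$ for every subgaussian $P$. Step 1 also halves this power of the logarithm.

**Proposition D.** *If $P$ is $K$-subgaussian and $n\ge8$, then*
$$
\mathbb ED(r\|q)\le\frac{2e}n\big(2(1+\kappa^2)\log n\big)^{d/2}.
$$

*Proof.* Normalize as in Section 2. Put $w=1+\kappa^2$, $\varepsilon=1/\log n$ and $\theta=1-\varepsilon\ge\frac12$. We have $a^2\le\varphi(0)q$ and $\log(1+t)\le t^\theta/\theta$. The display in Step 1 therefore gives
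$$
\mathbb ED(r\|q)\le\int q\log\Big(1+\frac{\varphi(0)}{nq}\Big)\le\frac{(2\pi)^{-\theta d/2}}{\theta n^\theta}\int q^\varepsilon .
$$
The law with density $q$ is centred and $\sqrt w$-subgaussian. The linearization in (3) gives $\int q\,e^{|y|^2/(4w)}\le2^{d/2}$. By Hölder's inequality,
$$
\int q^\varepsilon\le2^{\varepsilon d/2}\Big(\int e^{-\varepsilon|y|^2/(4w\theta)}dy\Big)^\theta=2^{\varepsilon d/2}\Big(\frac{4\pi w\theta}\varepsilon\Big)^{\theta d/2}.
$$
Combine the two displays, using $n^\theta=n/e$, $\theta\ge\frac12$ and $(w\theta/\varepsilon)^\theta\le w/\varepsilon$. $\square$

### 4.3 Minimax lower bounds

Let $R_n$ be the minimax absolute-error risk for estimating $h(q)$ over all laws on $[-1,1]^d$. This is also the minimax risk for estimating $I(P)$.

Let $\iota=\iota(\sigma)$ be the value of $I$ at the uniform law on $\{-1,1\}$ in dimension one. It is the mutual information between a random sign and its noisy version. Hence it is positive, decreases with $\sigma$, and tends to $\log2$ as $\sigma\to0$.

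**Proposition E.** *For all $d,n\ge1$ and $\sigma>0$,*
$$
R_n\ge\frac{d\iota-2\log n}3\qquad\text{and}\qquad R_n\ge\frac\iota{12\sqrt n}.
$$
*Consequently, $R_n\le\eta\le\frac13$ forces $n\ge\iota\,e^{d\iota/4}/(16\eta)$.*

The first bound is a birthday argument in the spirit of McAllester and Stratos [11]. The second is Le Cam's two-point method.

*Proof.* Let $T$ be an estimator of $I(P)$ with worst-case risk $\rho$.

Let $U$ be uniform on $\{-1,1\}^d$, so that $I(U)=d\iota$. Let $Q$ be the empirical measure of $m=n^2$ independent points drawn from $U$. Sample from $Q$ by choosing $n$ independent uniform indices in $\{1,\dots,m\}$. With probability at least $\frac12$ the indices are distinct. Conditionally on this event, and averaging over $Q$, the sample has law $U^{\otimes n}$. By (6),
$$
\rho\ge\mathbb E(T-\log m)_+\ge\tfrac12\,\mathbb E_{U^{\otimes n}}(T-\log m)_+\ge\tfrac12(d\iota-\rho-2\log n).
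$$
This proves the first bound.

For the second, let $P_t=\cos^2t\;\delta_{e_1}+\sin^2t\;\delta_{-e_1}$, so that $I(P_0)=0$ and $I(P_{\pi/4})=\iota$. Cut $[0,\pi/4]$ into $k=\lceil2\sqrt n\rceil\le3\sqrt n$ equal intervals. The endpoints $t,t'$ of one of them satisfy $I(P_{t'})-I(P_t)\ge\iota/k$.

The mass functions $p,p'$ of $P_t^{\otimes n}$ and $P_{t'}^{\otimes n}$ satisfy $\sum\sqrt{pp'}=\cos^n\frac\pi{4k}$. By Cauchy–Schwarz,
$$
\|p-p'\|_{\rm TV}\le\Big(1-\cos^{2n}\frac\pi{4k}\Big)^{1/2}\le\frac{\pi\sqrt n}{4k}<\frac12 .
$$
Adding the risks at $P_t$ and $P_{t'}$ gives $2\rho\ge(\iota/k)\sum\min(p,p')\ge\iota/(2k)$. This proves the second bound.

If $R_n\le\eta\le\frac13$, the two bounds give $n\ge e^{(d\iota-1)/2}$ and $n\ge\iota^2/(12\eta)^2$. Take their geometric mean and use $12e^{1/4}<16$. $\square$

Proposition E yields the minimax lower bounds as stated in [1], without the channel coding theorem or the lower bounds for discrete entropy estimation.

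- **[1, Theorem 1, part 1].** For $d\ge1/\iota$ and $\eta\le\frac13$, risk $\eta$ requires $n\ge2^{\gamma d}/(16\eta d)$, where $\gamma=\iota/(4\log2)$.
- **[1, Theorem 1, part 2].** If $\sigma$ is small enough that $\iota\ge\frac12$, and $\eta\le d2^{-d}$, then risk $\eta$ requires $n\ge(24\eta)^{-2}\ge2^d/(576\eta d)$.
- **[1, Proposition 8].** Replace $e_1$ by $Ke_1$ in the two-point argument. The resulting laws are $K$-subgaussian by Hoeffding's lemma. So the minimax risk over that class is at least $\iota(\sigma/K)/(12\sqrt n)$, and the rate in Theorem B is optimal.

For these lower bounds, the coding argument of [1] proves more than its statement. At fixed accuracy it gives an exponent close to the channel capacity in part 1, and it allows a wider range of $\eta$ in part 2. Proposition E does not recover those refinements.

## References

1. Z. Goldfeld, K. Greenewald, J. Niles-Weed and Y. Polyanskiy, Convergence of smoothed empirical measures with applications to entropy estimation, *IEEE Trans. Inf. Theory* 66 (2020), 4368–4391. arXiv:1905.13576.
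2. Z. Goldfeld, K. Greenewald and Y. Polyanskiy, Estimating differential entropy under Gaussian convolutions, arXiv:1810.11589.
3. J. Weed, Sharper rates for estimating differential entropy under Gaussian convolutions, technical report, MIT, 2018.
4. K. Greenewald, B. Kingsbury and Y. Yu, High-dimensional smoothed entropy estimation via dimensionality reduction, arXiv:2305.04712.
5. H. Bourne and R. F. Allison, From pixels to privacy-sensitive features: an information-theoretic framework for reconstruction bounds, arXiv:2610.13768.
6. L. Paninski, Estimation of entropy and mutual information, *Neural Computation* 15 (2003), 1191–1253.
7. M. Hayashi, General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel, *IEEE Trans. Inf. Theory* 52 (2006), 1562–1575.
8. M. Hayashi, Exponential decreasing rate of leaked information in universal random privacy amplification, *IEEE Trans. Inf. Theory* 57 (2011), 3989–4001. arXiv:0904.0308.
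9. D. Hsu, S. Kakade and T. Zhang, A tail inequality for quadratic forms of subgaussian random vectors, *Electron. Commun. Probab.* 17 (2012), no. 52.
10. A. Block, Z. Jia, Y. Polyanskiy and A. Rakhlin, Rate of convergence of the smoothed empirical Wasserstein distance, arXiv:2205.02128.
11. D. McAllester and K. Stratos, Formal limitations on the measurement of mutual information, AISTATS 2020. arXiv:1811.04251.
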